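\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\mb}{\mathbf m}
\newcommand{\rand}{\mathrm{rand}}

\begin{document}

\title[Zeros of Epstein zeta functions]{A phase transition for the zeros of Epstein zeta functions near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a positive definite binary quadratic form of fundamental discriminant $-D$ and class number $h$. We count the zeros of its Epstein zeta function in $\sigma\ge\frac12+\frac1G$, $T\le t\le 2T$, uniformly for $D$ up to a small power of $\log T$ and for $(\log T)^\epsilon\le G=o(\log T)$. Outside the range in which the first term of the series dominates, their number is $(\min\{1,\sqrt{\log h/\log G}\}+o(1))TG/4\pi$. In particular, once $h$ reaches an arbitrarily small power of $\log T$, a positive proportion of the zeros lie off the critical line. The results are unconditional.
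\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a positive definite integral binary quadratic form whose discriminant $-D<-4$ is fundamental. This paper concerns the Epstein zeta function
$$E(s,Q)=\sum_{(m,n)\ne(0,0)}Q(m,n)^{-s}.$$
Write $h$ for the class number, $a$ for the least positive value of $Q$, and $N_Q(\sigma,T)$ for the number of zeros $\beta+i\gamma$, with multiplicity, such that $\beta\ge\sigma$ and $T\le\gamma\le2T$. The total number of zeros at these heights is asymptotic to $\frac T\pi\log T$. The function $E(s,Q)$ is a linear combination of Hecke $L$-functions, and its zeros are one of the main reasons for studying the joint distribution of $L$-functions near the critical line. We ask how many zeros leave the line, and how this depends on $h$.

Suppose first that $Q$ is fixed and $h>1$. Davenport and Heilbronn \cite{DH} found zeros in $\re(s)>1$. Lee \cite{Le1} gave an asymptotic formula for the number of zeros in a fixed strip to the right of the critical line, and its error term was improved in \cite{GL} and \cite{La}. Montgomery conjectured that almost all zeros nevertheless lie on the line. Bombieri and Hejhal \cite{BH} proved this under GRH and a spacing hypothesis, and a positive proportion is known unconditionally \cite{Re}. Near the line, Lamzouri and Lee \cite{LL} established the formula
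\begin{equation}\label{LL}
N_Q\Big(\frac12+\frac1G,T\Big)\sim K_0\frac{TG}{\sqrt{\log G}},
\end{equation}
conjectured by Hejhal \cite{He} for two $L$-functions, in the range $\log\log T\le G\le(\log T)^\nu$ with $\nu\asymp1/h$. See also \cite{Le2}. Lee \cite{Le3} then extended the discrepancy bound behind \eqref{LL} to $G\le\log T/(\log\log T)^2$. In all of these results the number of $L$-functions is fixed. We allow it to grow like a power of $\log T$, and we allow any $G=o(\log T)$ above a power of $\log T$.

\begin{thm}\label{main}
There is an absolute constant $c_0>0$ with the following property. Fix $\epsilon>0$. Let $T\to\infty$, and let $Q$ and $G$ vary with $T$ subject to
$$D\le(\log T)^{c_0},\qquad(\log T)^\epsilon\le G=o(\log T).$$
If $G\ge(h/a)(\log T)^\epsilon$, then
\begin{equation}\label{formula}
N_Q\Big(\frac12+\frac1G,T\Big)=\frac{TG}{4\pi}\bigg(\min\bigg\{1,\sqrt{\frac{\log h}{\log G}}\bigg\}+o(1)\bigg).
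\end{equation}
If $G\le(h/a)(\log T)^{-\epsilon}$, then $N_Q(\frac12+\frac1G,T)=o(TG)$.
\end{thm}

The constant in \eqref{LL} is $1/4\pi$ times an expected maximum of independent Gaussians, and $K_0\sim\sqrt{\log h}/4\pi$ as $h\to\infty$. Thus Hejhal's formula is still correct for $h=G^\theta$ with $0<\theta\le1$, and it fails for $\theta>1$. There is a second transition at $G=h/a$. This number is roughly the height of the Heegner point of $Q$; compare Stark \cite{St}, who showed that great height forces the low zeros onto the line.

Since $G$ may approach $\log T$, the theorem detects a positive proportion of all zeros.

\begin{cor}\label{cor1}
Fix $\theta>0$. If $T$ is large, $D\le(\log T)^{c_0}$ and $h\ge(\log T)^\theta$, then for every form $Q$ of discriminant $-D$ there are $\gg_\theta T\log T$ zeros of $E(s,Q)$ off the critical line with $T\le\gamma\le2T$.
\end{cor}

As $h=D^{1/2+o(1)}$, such discriminants exist for every $\theta<c_0/2$. So Montgomery's conjecture cannot hold uniformly in $D$, even at heights $T=\exp(D^A)$ with $A$ arbitrarily large. We also obtain the total displacement of the zeros.

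\begin{cor}\label{cor2}
Uniformly for $D\le(\log T)^{c_0}$ we have
$$\sum_{\substack{T\le\gamma\le2T\\ \beta>1/2}}\Big(\beta-\frac12\Big)=\frac T{2\pi}\Big(\sqrt{\log h\,\log\log T}-\log\frac h{\sqrt a}+o(\log\log T)\Big).$$
\end{cor}

Our $c_0$ is small, and we do not reach arbitrary powers of $\log T$. When $\log h=o(\log G)$, formula \eqref{formula} gives only $o(TG)$, and it does not decide Montgomery's conjecture for a fixed form. The error terms depend on Siegel's theorem.

We next set up the random model. Put $\LL=\log T$ and $\LL_2=\log\log T$. Let $\mathfrak A$ be the ideal class of $Q$, and let $r(n)$ count the ideals of norm $n$ in $\mathfrak A$. Summing over class group characters, we have
$$F(s):=\frac h2E(s,Q)=h\sum_{n\ge a}\frac{r(n)}{n^s}=\sum_\psi\overline\psi(\mathfrak A)L(s,\psi)=\sum_{j=1}^Jb_jL_j(s).$$
In the last sum we have merged $\psi$ with $\overline\psi$ and removed zero terms. Thus $J\le h$, $0<|b_j|\le2$, and $b_1=1$ for the trivial character. If $\psi$ is not real, then $L(s,\psi)$ belongs to a newform of weight one and level $D$. If $\psi$ is real, it is a product of two Dirichlet $L$-functions. Hence
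$$L_j(s)=\prod_{f\in\A_j}L(s,f),\qquad L(s,f)=\sum_n\frac{\lambda_f(n)}{n^s}=\exp\sum_{p,m}\frac{\beta_f(p^m)}{p^{ms}},$$
where the $\A_j$ are disjoint sets of one or two primitive factors. The coefficients are real and $|\beta_f(p^m)|\le2/m$.

Fix a small $\delta>0$ and put $z=\exp(\LL^\delta)$. Throughout, $T$ is large in terms of $\delta$, and $c,C$ are positive absolute constants that may change from line to line. For $x\ge z$ we have
\begin{equation}\label{orth}
\sum_{p\le x}\lambda_f(p)\lambda_{f'}(p)\log p=\mathbf 1_{f=f'}\,x+O_\delta\big(xe^{-c\sqrt{\log x}}\big).
\end{equation}
Indeed, at $p\nmid D$ we have $\lambda_\psi\lambda_{\psi'}=\lambda_{\psi\psi'}+\lambda_{\psi\overline{\psi'}}$, and multiplication by one of our Dirichlet characters twists $\psi$ by a real character. So \eqref{orth} follows from the prime number theorem for Hecke and Dirichlet characters and Siegel's theorem \cite[Chapter 5]{IK}.

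Let $\X(p)$ be independent and uniform on the unit circle, and extend $\X$ completely multiplicatively. Let $B_f$ be standard complex Brownian motions, independent of each other and of $\X$. For $\re(s)>\frac12$ define
$$L^\rand(s,f)=\exp\bigg(\sum_{p\le z}\sum_{m\ge1}\frac{\beta_f(p^m)\X(p)^m}{p^{ms}}+\int_{\log z}^\infty e^{-(s-\frac12)u}\frac{dB_f(u)}{\sqrt u}\bigg),$$
and form $L_j^\rand$ and $F^\rand$ from these factors. Littlewood's lemma leads us to compare
$$\M_T(s):=\frac1T\int_T^{2T}\log|F(s+it)|\,dt\qquad\text{and}\qquad\M^\rand(\sigma):=\E\log|F^\rand(\sigma)|.$$

There are three difficulties. First, when $G$ is close to $\log T$, only a slowly growing number of moments is available, while $J$ is a power of $\log T$. We expose the primes in blocks, and after each block we keep only the currently largest terms. Thus the dimension falls as the number of available moments falls. Each round compares band-limited functions through their Taylor series, as in \cite{Le3}. Blocks of primes and truncated exponentials come from Harper \cite{Hp} and Radziwi\l\l\ and Soundararajan \cite{RS}; they are combined with twisted moments in \cite{HRS} and \cite{ABR}.

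Second, $\log|F|$ might be very negative on a small set. The moment bound used for this in \cite{LL} loses a power of $G$. We use such a bound only far from the line, and carry the result towards the line by showing that $\M_T-\M^\rand$ is almost convex.

Third, we need the derivative of $\M^\rand$. The sum $F^\rand$ is a version of the complex random energy model, whose three phases were found by Derrida, Evans and Speer \cite{DES}; see also \cite{KK}, and \cite{FHK} for a different freezing phenomenon for $\zeta(s)$. We observe that $\M^\rand$ is convex in the logarithm of the variance, so that its leading term already determines its derivative.

\section{Twisted second moments}\label{sec moments}

A \emph{polynomial of length $Y$} is a linear combination $R$ of the $\X(m)\overline{\X(m')}$ with $m,m'\le Y$. We write $\|R\|_\X$ for its $L^2$ norm, and $\|R\|_T$ for the $L^2$ norm when $\X(p)=p^{-it}$ and $t$ is uniform on $[T,2T]$. If only $m\le Y$ and $m'\le Y'$ occur, then \cite{MV} gives
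\begin{equation}\label{MV}
\|R\|_T^2=\big(1+O(YY'/T)\big)\|R\|_\X^2.
\end{equation}
Let $f$ be a primitive factor, of degree $d\in\{1,2\}$, and put $L(s,f,\X)=\sum\lambda_f(n)\X(n)n^{-s}$. Set $\eta=10^{-3}$. The following estimate takes the place of a zero density hypothesis.

\begin{thm}\label{thm twisted}
For each $B\ge3/\eta$ there is $A\ge1$ such that the following holds. Put $\sigma_1=\frac12+A/\LL$ and
$$\J(R)^2=T^{-\eta}\|R\|_\X^2+\int_{\mathbb R}\|L(\sigma_1+i\tau/\LL,f,\X)R\|_\X^2\,\frac{d\tau}{(1+|\tau|)^B}.$$
Let $R,R'$ have length $T^\eta$, and let $s=\sigma+i\tau/\LL$ with $\sigma_1+1/\LL\le\sigma\le2$ and $|\tau|\le T^\eta$. Then
$$\|L(s+it,f)R-R'\|_T\ll_B\|L(s,f,\X)R-R'\|_\X+T^{-\eta(\sigma-\sigma_1)}(1+|\tau|)^B\J(R).$$
\end{thm}

Taking $R=1$ and $R'=0$, and using the Cauchy--Schwarz inequality for the real $\psi$, we get
\begin{equation}\label{crude}
\frac1T\int_T^{2T}|F(s+it)|\,dt\ll\LL^C\qquad\Big(\re(s)\ge\frac12+\frac C\LL,\ \ |\im(s)|\le\LL\Big).
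\end{equation}

\subsection{Lemmas}
The first lemma is a case of Harcos \cite[Theorem 1]{Ha1}. The polynomial dependence on the level is recorded in the addendum there; see also \cite{Ha2}.

\begin{lem}\label{Harcos}
Let $d=2$, let $a_1,a_2$ be coprime positive integers, and let $l\ne0$. If $g$ is supported on $x\asymp y\asymp N$ and $x^iy^jg^{(i,j)}(x,y)\ll_{i,j}1$, then
$$\sum_{a_1m-a_2n=l}\lambda_f(m)\lambda_f(n)g(a_1m,a_2n)\ll D^CN^{9/10+\eta}.$$
\end{lem}

For $\nu\in\{\eta,\frac d2+\eta\}$ fix a smooth function $V_\nu$ equal to $1$ on $(-\infty,\nu]$ and to $0$ on $[\nu+\eta,\infty)$. Define the polynomial
$$L^\nu(s)=\sum_n\lambda_f(n)\X(n)n^{-s}V_\nu(\log n/\LL).$$

\begin{lem}\label{diag}
Let $\nu=\frac d2+\eta$ and $|\tau|\le T^\eta$. If $R$ has length $T^\eta$, then
$$\|L^\nu(\sigma_1+i\tau/\LL)R\|_T\ll_{A,B}(1+|\tau|)^B\J(R).$$
\end{lem}

\begin{proof}
Put $s=\sigma_1+i\tau/\LL$. We first show that
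\begin{equation}\label{diag1}
\|L^\nu(s)R\|_T^2\ll\|L^\nu(s)R\|_\X^2+T^{-1/20}\|R\|_\X^2.
\end{equation}
For $d=1$ this follows from \eqref{MV}. For $d=2$, majorize the indicator of $[T,2T]$ by $w(t/T)$ with $w$ smooth and compactly supported, and expand the square. A pair of monomials of $R$, with ratio $a_1/a_2$ in lowest terms, gives the sum
$$\sum_{m,n}\frac{\lambda_f(m)\lambda_f(n)}{m^sn^{\overline s}}V_\nu\Big(\frac{\log m}\LL\Big)V_\nu\Big(\frac{\log n}\LL\Big)\widehat w\Big(\frac T{2\pi}\log\frac{a_1m}{a_2n}\Big),$$
where $a_1,a_2\le T^{2\eta}$. The terms with $a_1m=a_2n$ contribute $\widehat w(0)\|L^\nu(s)R\|_\X^2$ in total. For the others put $l=a_1m-a_2n$, and localize $y=a_2n$ smoothly to $y\asymp N\ll T^{1+4\eta}$. The terms with $|l|>NT^{\eta-1}$ are negligible. For the remaining $l$, write $a_1m/a_2n=1+l/y$. Since $\widehat w$ is a Schwartz function, the weight is then $T^{2\eta}N^{-1}$ times a function allowed in Lemma \ref{Harcos}. Summing over $l$, $N$ and the at most $T^{2\eta}$ monomials of $R$ gives $O(T^{-1/10+12\eta}\|R\|_\X^2)$. This proves \eqref{diag1}.

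Now modify $V_\nu$ on the negative axis so that it has compact support. By Fourier inversion, $L^\nu(s)$ is the integral of $L(s+i\tau'/\LL,f,\X)$ against a fixed Schwartz function of $\tau'$. The inequalities of Minkowski and Cauchy--Schwarz finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm twisted}}
Let $\widetilde V_\nu(w)=-w^{-1}\int V_\nu'(x)e^{wx}dx$. For $\lambda\ge1$ and any $B'$, integration by parts gives $\widetilde V_\nu(-\lambda+i\tau')\ll_{B'}e^{-\lambda\nu}(1+|\tau'|)^{-B'}$. With $\X(p)=p^{-it}$, Mellin inversion and a shift of contour give
\begin{equation}\label{contour}
L^\nu(s)-L(s+it,f)=\frac1{2\pi i}\int_{(-\lambda)}L(s+it+w/\LL,f)\widetilde V_\nu(w)\,dw+O(T^{-1}).
\end{equation}
The error term accounts for the pole of $\zeta(s)$. Put
$$\mu(\tau)=\|L(\sigma_1+i\tau/\LL+it,f)R\|_T,\qquad\mu^*=\sup_{\tau\in\mathbb R}\mu(\tau)(1+|\tau|)^{-B}.$$
The convexity bound shows that $\mu^*$ is finite, and that $\mu(\tau)\ll|\tau|^B\J(R)$ for $|\tau|>T^\eta$.

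For $|\tau|\le T^\eta$ use \eqref{contour} at $s=\sigma_1+i\tau/\LL$ with $\nu=\frac d2+\eta$ and $\lambda=2A$. The integrand then lies on the line $1-\sigma_1$. The functional equation returns it to the line $\sigma_1$ at the cost of a factor $O(e^{dA}(1+|\im w|))$. By Lemma \ref{diag},
$$\mu^*\le O_{A,B}(\J(R))+O_B(e^{-2\eta A}\mu^*).$$
Choosing $A$ large gives $\mu^*\ll_B\J(R)$.

Finally, for $s$ as in the theorem, use \eqref{contour} with $\nu=\eta$ and $\lambda=(\sigma-\sigma_1)\LL$. This gives
$$\|(L^\eta(s)-L(s+it,f))R\|_T\ll_BT^{-\eta(\sigma-\sigma_1)}(1+|\tau|)^B\J(R).$$
The same identity holds in $L^2$ for $L(s,f,\X)$, with no error term, and gives the same bound for $\|(L^\eta(s)-L(s,f,\X))R\|_\X$. It remains to apply \eqref{MV} to $L^\eta(s)R-R'$. \qed

\section{The random model}\label{sec model}

Under the assumptions of Theorem \ref{main}, put $\Gamma=\frac12\min\{1,\sqrt{\log h/\log G}\}$ in the first case and $\Gamma=0$ in the second.

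\begin{thm}\label{thm model}
Let $\delta$ be small in terms of $\epsilon$. Uniformly for $x,x'\in[\frac12,2]$ we have
$$\M^\rand\Big(\frac12+\frac xG\Big)-\M^\rand\Big(\frac12+\frac{x'}G\Big)=\big(\Gamma+O_\epsilon(\delta^{1/4})\big)\log\frac{x'}x+o(1).$$
\end{thm}

Let $c_j(\sigma)$ be $b_j$ times the part of $L_j^\rand(\sigma)$ coming from $p\le z$. Let $Z_j$ be independent centered circular complex Gaussians, independent of $\X$, with $\E|Z_j|^2=|\A_j|$. Define
$$\Sigma(\sigma,v)=\sum_jc_j(\sigma)e^{\sqrt vZ_j},\qquad m(\sigma,v)=\E\log|\Sigma(\sigma,v)|.$$
For $\re(s)=\sigma$, the terms of $F^\rand(s)$ have the joint law of the terms of $\Sigma(\sigma,v(\sigma))$, where
\begin{equation}\label{var}
v(\sigma)=\int_{\log z}^\infty e^{-(2\sigma-1)u}\frac{du}u.
\end{equation}

\subsection{Lemmas}
For $|\sigma-\frac12|\le1/\log z$, Mertens' theorem gives
\begin{equation}\label{env}
\E|c_j(\sigma)/b_j|^{\pm2}\ll\LL^{C\delta}.
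\end{equation}

\begin{lem}\label{small}
Let $|\sigma-\frac12|\le1/\log z$ and $1\le v\le2\LL_2$. For $\xi>0$ we have
$$\P\Big(|\Sigma(\sigma,v)|\le\xi\max_j|c_j(\sigma)e^{\sqrt vZ_j}|\Big)\ll\xi.$$
Moreover, $\E|\Sigma(\sigma,v)|^{\pm1/4}\ll\LL^C$ and $-C\le m(\sigma,v)\le C\LL_2$.
\end{lem}

\begin{proof}
Condition on $\X$, on all the $\re Z_j$, and on the arguments of all terms except a largest one. The remaining argument has bounded density modulo $2\pi$, which proves the first claim. The upper bounds for $|\Sigma|$ follow from \eqref{env} and the triangle inequality. For the lower bounds, use the first claim to compare $\Sigma$ with its first term. That term has negative second moment $O(\LL^C)$, and the logarithm of its modulus has mean zero.
\end{proof}

\begin{lem}\label{convex}
The function $m(\sigma,v)$ is convex in $\sigma>0$. It is also convex and nondecreasing in $\log v$, and $m(\sigma,v)\ge\log(ha^{-\sigma})$.
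\end{lem}

\begin{proof}
The function $\E\log|\sum_jc_j(s)e^{wZ_j}|$ is subharmonic in $s$ and in $w$. By the rotation invariance of the $\X(p)$ and the $Z_j$, it depends only on $\re(s)$ and $|w|$. This proves the convexity and monotonicity, and shows that $m(\sigma,v)\ge m(\sigma,0)$. Now
$$\Sigma(\sigma,0)=h\sum_{p\mid n\Rightarrow p\le z}r(n)\X(n)n^{-\sigma}.$$
So the convex function $m(\sigma,0)-\log(hr(a)a^{-\sigma})$ tends to $0$ as $\sigma\to\infty$, and is therefore nonnegative.
\end{proof}

Put $\sigma_2=\frac12+(\log z)^{-2}$ and $\Psi(v)=\max\{\log(h/\sqrt a),\Psi_0(v)\}$, where
$$\Psi_0(v)=\begin{cases}\frac12(v+\log h)&\text{if }v\le\log h,\\ \sqrt{v\log h}&\text{if }v\ge\log h.\end{cases}$$

\begin{lem}\label{free}
For $\sqrt\delta\LL_2\le v\le2\LL_2$ and $\frac12\le\sigma\le\sigma_2$ we have
$$m(\sigma,v)=m(\sigma_2,v)+o(1)=\Psi(v)+O(\sqrt\delta\LL_2).$$
\end{lem}

\begin{proof}
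By Lemmas \ref{small} and \ref{convex}, the slope of $m$ in $\sigma$ is $O(\LL_2\log z)$ on $[\frac12,\sigma_2]$. This gives the first equality. From now on $\sigma=\sigma_2$.

For the upper bound write $\Sigma=\Sigma_0+\Sigma_1+\Sigma_2$. Here $\Sigma_0=\Sigma(\sigma,0)$, and for $i=1,2$ the sum $\Sigma_i$ consists of the $c_j(e^{\sqrt vZ_j}-1)$ with $|\A_j|=i$.

Two ideals in $\mathfrak A$ of equal norm have the form $\mathfrak{cd}$ and $\mathfrak c\overline{\mathfrak d}$, where the class of $\mathfrak d$ has order at most $2$. Let $a(\mathfrak C)\le\sqrt D$ be the least norm in a class $\mathfrak C$. The reduced form of $\mathfrak C$ is $\gg a(\mathfrak C)m^2+Dn^2/a(\mathfrak C)$, so its partial zeta function satisfies $\zeta(w,\mathfrak C)\ll1/(a(\mathfrak C)(w-1))$ for $1<w\le2$. Also $a(\mathfrak C)a(\mathfrak{AC})\ge a$ when $\mathfrak C^2=1$, and there are $O(\LL^\delta)$ such classes by genus theory. Hence
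$$\E|\Sigma_0|^2\le h^2\sum_{\mathfrak C^2=1}\zeta(2\sigma,\mathfrak C)\zeta(2\sigma,\mathfrak{AC})\ll\frac{h^2}a\LL^{C\delta}.$$
Independent centered variables satisfy $\E|\sum Y_j|^\alpha\ll\sum\E|Y_j|^\alpha$ for $0<\alpha\le2$. This is trivial for $\alpha\le1$, and is the von Bahr--Esseen inequality \cite{BE} otherwise. Applying it conditionally on $\X$ gives
$$\E|\Sigma_1|^\alpha\ll he^{\alpha^2v/4}\LL^{C\delta},\qquad\E|\Sigma_2|^\alpha\ll e^{\alpha^2v/2}\LL^{C\delta}.$$
Take $\alpha=\max\{\sqrt\delta,\min\{2,2\sqrt{(\log h)/v}\}\}$ in the first bound and $\alpha=\sqrt\delta$ in the second. With $Y=\exp(\Psi(v)+C\sqrt\delta\LL_2)$ we obtain $\E\log^+|\Sigma_i/Y|\ll\delta^{-1/2}$ for $i=0,1,2$. The upper bound follows.

By Lemma \ref{convex}, it remains to show that $m(\sigma,v)\ge\Psi_0(v)-C\sqrt\delta\LL_2$. Put $x_0=\min\{v,\sqrt{v\log h}\}$ and $x=x_0-\sqrt\delta\LL_2$. If $x<0$, then $\Psi_0(v)=x_0$ and Lemma \ref{small} suffices. Suppose that $x\ge0$.

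Since $v$ is large, the law of $\sqrt v\im Z_j$ modulo $2\pi$ is an equal mixture of the uniform law and another law. Realize this mixture with independent fair coins. Call $j$ \emph{large} if its coin selects the uniform law, $|c_j|\ge\LL^{-\sqrt\delta}$, and $\sqrt v\re Z_j\ge x$. The mean of $(\re\psi(\mathfrak A))^2$ over $\psi$ is at least $\frac12$, so $|b_j|\ge1$ for at least $h/6$ indices. By \eqref{env} and Markov's inequality, with probability $1-o(1)$ at least half of these satisfy the condition on $c_j$. Given $\X$, they are large independently, each with probability $\gg e^{-x^2/v}\LL_2^{-1/2}$. Since $x_0^2/v\le\log h$ and $(x_0^2-x^2)/v\ge\delta\LL_2/2$, there are at least $he^{-x_0^2/v}$ large indices with probability $1-o(1)$.

For independent $\omega_j$ uniform on the unit circle and any complex $w,a_j$, Jensen's formula and Ullrich's inequality \cite{Ul} give
$$\E\log\Big|w+\sum a_j\omega_j\Big|\ge\E\log\Big|\sum a_j\omega_j\Big|\ge\frac12\log\sum|a_j|^2-C.$$
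Apply this to the arguments of the large terms. The exceptional event contributes $o(\LL_2)$, since $\E\log^2|\Sigma|\ll\LL_2^2$ by Lemma \ref{small}. Therefore
$$m(\sigma,v)\ge x_0+\tfrac12(\log h-x_0^2/v)-C\sqrt\delta\LL_2=\Psi_0(v)-C\sqrt\delta\LL_2.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm model}}
By \eqref{var},
$$v\Big(\frac12+\frac xG\Big)=\log G-\delta\LL_2+O(1),\qquad v\Big(\frac12+\frac xG\Big)-v\Big(\frac12+\frac{x'}G\Big)=\log\frac{x'}x+o(1).$$
The function $\Psi$ is constant for $v\le\log(h/a)$ and equals $\Psi_0$ for larger $v$. Hence $\Psi'(v)=\Gamma+O(\delta^{1/4})$ whenever $|\log(v/\log G)|\le2\delta^{1/4}$. By Lemma \ref{convex}, the one-sided derivatives of $m(\sigma_2,v)$ with respect to $\log v$ lie between the backward and forward difference quotients with step $\delta^{1/4}$. Evaluating these quotients by Lemma \ref{free}, we find that
$$\frac{\partial m}{\partial v}(\sigma_2,v)=\Gamma+O_\epsilon(\delta^{1/4})\qquad\text{for }|v-\log G|\le2\delta\LL_2.$$
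Integrate in $v$ and use the first equality of Lemma \ref{free}. \qed

\section{Discrepancy}\label{sec disc}

Let $H\ge\LL^{2\delta}$, and suppose that $K:=\LL/H$ exceeds a large absolute constant. Put $s_0=\frac12+\frac1H$. Let $\D_1,\D_2,\D_3$ be the closed discs about $s_0$ of radii $\frac1{8H},\frac1{4H},\frac1{2H}$. We regard $t$ as uniform on $[T,2T]$, and we allow additional independent randomness. The errors in the following comparison do not depend on $J$.

\begin{thm}\label{thm disc}
There are positive random variables $W$ and $W^\rand$ such that the functions $u(s)=\log|F(s+it)/W|$ and $u^\rand(s)=\log|F^\rand(s)/W^\rand|$ have the following properties for every $s\in\D_1$.
\begin{enumerate}
\item[(i)] $\E\log W-\E\log W^\rand\ll K^{-c}$, and $W=1$ if $K\ge\sqrt\LL$.
\item[(ii)] For $V\ge C\log K$, the events $\sup_{\D_2}u>V$ and $|u^\rand(s)|>V$ have probability $O(e^{-cV})$.
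\item[(iii)] For every bounded function $\phi$ with Lipschitz constant $1$,
$$\E\phi(u(s))-\E\phi(u^\rand(s))\ll(1+\|\phi\|_\infty)K^{-c}.$$
\end{enumerate}
\end{thm}

\subsection{Selection of the large terms}
Let $\kappa=1/200$. Let $\vartheta<1/10$ be a positive absolute constant, to be chosen in Lemma \ref{discard}, and assume that $c_0\le\kappa\vartheta/2$. Let $n\ge0$ be the least integer with $K^{2^n}\ge\LL^\vartheta$. Define
$$k_\ell=K^{2^{n-\ell}}\quad(1\le\ell\le n+1),\qquad\log y_\ell=H/k_\ell\quad(1\le\ell\le n),\qquad\log y_{n+1}=H\sqrt K.$$
Then $k_{\ell+1}=\sqrt{k_\ell}$, $k_{n+1}=\sqrt K$, $k_1\ge\LL^{\vartheta/2}$, $J\le k_1^\kappa$, and $\sqrt\LL\le\log y_\ell\le\LL/k_\ell$. If $n\ge1$, then also $k_1<\LL^\vartheta$ and $\log y_1>\LL^{1-2\vartheta}$.

Let $I_1$ be the set of primes up to $y_1$, and let $I_\ell$ be the set of primes in $(y_{\ell-1},y_\ell]$ for $\ell\ge2$. Put
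$$P_{f,\ell}(s)=\sum_{p\in I_\ell}\ \sum_{p^m\le y_\ell^3}\frac{\beta_f(p^m)\X(p)^m}{p^{ms}}.$$
For $\re(s)\ge\frac12$ this is the logarithm of the Euler product over $I_\ell$, up to $O(y_\ell^{-1/2})$.

We use three settings. In the \emph{arithmetic} setting $\X(p)=p^{-it}$. In the \emph{Steinhaus} setting all the $\X(p)$ are independent. In the \emph{Gaussian} setting the terms with $p>z$ are replaced by the corresponding piece of the stochastic integral in $L^\rand(s,f)$. In the last two settings different blocks are independent. There, for complex $\xi$ and $\re(s),\re(s')\ge\frac12$, Hoeffding's lemma gives
\begin{equation}\label{subg}
\E e^{\re(\xi P_{f,\ell}(s))}\le e^{C|\xi|^2\Lambda_\ell},\qquad\E e^{\re(\xi(P_{f,\ell}(s)-P_{f,\ell}(s')))}\le e^{C|\xi|^2\varsigma_\ell^2},
\end{equation}
where $\Lambda_1=\LL_2$, $\Lambda_\ell=\log k_\ell$ for $\ell\ge2$, and $\varsigma_\ell^2=\sum_{p\in I_\ell}p^{-1}\min\{1,|s-s'|\log p\}^2$.

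Fix a Schwartz function $\omega$ with $\|\omega\|_2=1$ and $\widehat\omega$ supported in $(-\frac12,\frac12)$. By Parseval's identity, $\sum_{m\in\mathbb Z}|\omega(x-m)|^2=1$ for every real $x$. To \emph{round} a vector $x\in\mathbb R^d$ in round $\ell$ means to choose $m\in\mathbb Z^d$ with probability $|U_m(x)|^2$, where
$$U_m(x)=\prod_{i\le d}\omega(k_\ell^{1/10}x_i-m_i),$$
and to replace $x$ by $k_\ell^{-1/10}m$.

Fix $s\in\D_1$. Put $s_\ell=s_0$ for $\ell\le n$ and $s_{n+1}=s$, and abbreviate $P_{f,\ell}=P_{f,\ell}(s_\ell)$. Start with $S_1=\{1,\dots,J\}$ and $W_0=1$. For a set $S$ of indices let $\A(S)=\bigcup_{j\in S}\A_j$. For $\ell=1,\dots,n+1$, round $\ell$ consists of three steps.
\begin{enumerate}
\item Round the vector $x_\ell$ of real and imaginary parts of the $P_{f,\ell}$ with $f\in\A(S_\ell)$. Call the chosen integer vector $m_\ell$ and the rounded values $\widetilde P_{f,\ell}$. Reset to $0$ any $\widetilde P_{f,\ell}$ of modulus greater than $C_1\Lambda_\ell$.
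\item For $j\in S_\ell$ put $w_{j,\ell}=b_j\exp\sum_{i\le\ell}\sum_{f\in\A_j}\widetilde P_{f,i}$. Put $W_\ell=\max_{j\in S_\ell}|w_{j,\ell}|$.
\item If $\ell\le n$, let $S_{\ell+1}$ consist of the $\lfloor k_{\ell+1}^\kappa\rfloor$ elements of $S_\ell$ with the largest $|w_{j,\ell}|$, or of all of $S_\ell$ if it has fewer elements. Ties are broken by the index.
\end{enumerate}
The absolute constant $C_1$ is chosen so that \eqref{subg} gives $\P(|P_{f,\ell}|>C_1\Lambda_\ell-1)\ll k_\ell^{-2}$.

We call $\mb=(m_1,\dots,m_\ell)$ the \emph{record} up to round $\ell$. It determines the $w_{j,\ell}$, $W_\ell$ and $S_{\ell+1}$. We take $W=W_n$ in the arithmetic setting and $W^\rand=W_n$ in the Gaussian setting. These do not involve $s$. Since a largest term is always kept,
\begin{equation}\label{Wstep}
|\log(W_\ell/W_{\ell-1})|\ll\Lambda_\ell,\qquad|\log(W_i/W_\ell)|\le2C_1\log k_\ell\quad(i\ge\ell\ge1).
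\end{equation}

\subsection{Lemmas}
Let $r_\ell$ be an even integer nearest to $\sqrt{k_\ell}$.

\begin{lem}\label{TV}
The laws of the record up to round $\ell$ in the three settings are within $O(1/k_\ell)$ of each other in total variation.
\end{lem}

\begin{proof}
The $U_m(x)$ are the Fourier coefficients of $\prod_i\widehat\omega(\xi_i)\cdot\exp(2\pi ik_\ell^{1/10}\xi\cdot x)$ on $[-\frac12,\frac12]^d$. Replacing the exponential by the first $r_\ell$ terms of its Taylor series produces polynomials $U_m^*(x)$. By Parseval's identity,
$$\Big(\sum_m|U_m(x)-U_m^*(x)|^2\Big)^{1/2}\le\varrho_\ell(x):=\frac{(\pi\sqrt d\,k_\ell^{1/10}|x|)^{r_\ell}}{r_\ell!},$$
and $\varrho_\ell$ is also a polynomial. We have $d\le4k_\ell^\kappa$ and $\Lambda_\ell\ll\log k_\ell$. So in the Steinhaus setting \eqref{subg} gives, for every possible $S_\ell$,
\begin{equation}\label{rho}
\|\varrho_\ell(x_\ell)\|_{L^4}\le\big(Cdk_\ell^{1/10}\sqrt{\Lambda_\ell/r_\ell}\big)^{r_\ell}\le e^{-r_\ell}.
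\end{equation}

For a record $\mb$ put $A_\mb=\prod_{i\le\ell}U_{m_i}(x_i)$, where $x_i$ is formed with the set $S_i$ prescribed by $\mb$. Given $\X$, the record has probability $|A_\mb|^2$. Define $A_\mb^*$ in the same way from $U^*$. Since $\sum_ir_i\log y_i\ll\LL K^{-1/4}$, all polynomials in $\X$ used in this lemma and the next have length at most $T^\eta$.

Let $e_\ell^2=\sum_\mb\|A_\mb-A_\mb^*\|^2$, in either of the norms of \eqref{MV}. Use the identity $AU-A^*U^*=(A-A^*)U+A^*(U-U^*)$ and the relation $\sum_m|U_m|^2=1$. With $\mb$ running over records up to round $\ell-1$, we get
$$e_\ell\le e_{\ell-1}+\Big(\sum_\mb\|A_\mb^*\varrho_\ell(x_\ell)\|^2\Big)^{1/2}.$$
By \eqref{MV}, it is enough to bound the last term in the Steinhaus setting. There, independence and \eqref{rho} bound it by $e^{-r_\ell}(1+e_{\ell-1})$. By induction, in both norms,
\begin{equation}\label{amp}
e_\ell\ll e^{-r_\ell}.
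\end{equation}
Also $\|A_\mb^*\|_T^2=(1+O(T^{-1/2}))\|A_\mb^*\|_\X^2$ for each $\mb$. Summing over $\mb$ compares the arithmetic and Steinhaus laws.

In the Steinhaus and Gaussian settings, the conditional probability that $m_\ell$ lies in a set $\mathcal E$ is $\E\Theta(x_\ell)$, where $\Theta=\sum_{m\in\mathcal E}|U_m|^2$. The partial derivatives of $\Theta$ of order at most $3$ are $O(k_\ell^{3/10})$. Replace the contributions of the primes $p>z$, one at a time, by Gaussian vectors of the same covariance. By Taylor's theorem the total error is $O(\LL^C\sum_{p>z}p^{-3/2})$. By \eqref{orth} and partial summation, the resulting covariances differ from those of the Gaussian setting by $O(\exp(-\LL^{\delta/3}))$. Interpolating between the two Gaussian laws costs $O(\LL^C\exp(-\LL^{\delta/3}))$. Summing over the rounds completes the proof.
\end{proof}

Let $\mathcal G_\ell$ be the event that, in each round $i\le\ell$, no value is reset and $|\widetilde P_{f,i}-P_{f,i}|\le k_i^{-1/20}$ for all $f\in\A(S_i)$. Whether a value is reset depends only on the record. Hence Lemma \ref{TV}, the choice of $C_1$ and the decay of $\omega$ show that, in every setting,
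\begin{equation}\label{good}
\P(\mathcal G_\ell)=1-O(1/k_\ell).
\end{equation}
In the rest of this section, $L_j(s)$ and $F(s)$ stand for $L_j(s+it)$ and $F(s+it)$ in the arithmetic setting, and for $L_j^\rand(s)$ and $F^\rand(s)$ in the Gaussian setting.

\begin{lem}\label{rem}
The following hold in the arithmetic and Gaussian settings, with an absolute constant $C_2$ independent of $\vartheta$.
\begin{enumerate}
\item[(a)] Let $1\le\ell\le n$. With probability $1-O(1/k_\ell)$, we have $\sup_{\D_2}|b_jL_j|\le k_\ell^{C_2}|w_{j,\ell}|$ for all $j\in S_\ell$. In the Gaussian setting we may add that $\inf_{\D_2}|b_jL_j|\ge k_\ell^{-C_2}|w_{j,\ell}|$.
\item[(b)] With probability $1-O(K^{-1/2})$, we have $b_jL_j(s)=w_{j,n+1}(1+O(K^{-1/40}))$ for all $j\in S_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell\le n+1$. Put $M_{f,i}=\sum_{\nu<r_i}(-P_{f,i})^\nu/\nu!$ and $M_f=\prod_{i\le\ell}M_{f,i}$. On $\mathcal G_\ell$ we have
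\begin{equation}\label{moll}
\prod_{f\in\A_j}M_f=\frac{b_j}{w_{j,\ell}}\big(1+O(k_\ell^{-1/20})\big)\qquad(j\in S_\ell).
\end{equation}
For a family $(Y_f)$ and either norm, define
$$[Y_f]^2=\sum_\mb\sum_{f\in\A(S_\ell)}\|A_\mb^*Y_f\|^2.$$
Suppose that $Y_f=Y_{f,\infty}\prod_{i\le\ell}Y_{f,i}$, where $Y_{f,i}$ depends on the primes in $I_i$ and $Y_{f,\infty}$ on the primes above $y_\ell$. Since $S_\ell\subset S_i$, we may replace $|Y_{f,i}|$ by its maximum over $f\in\A(S_i)$. Then sum over $m_\ell,\dots,m_1$ in this order, using $\sum_m|U_m^*|^2\le(1+\varrho_i)^2$ and \eqref{rho}. This gives
\begin{equation}\label{prod}
[Y_f]_\X\ll k_\ell^\kappa\max_f\|Y_{f,\infty}\|_\X\prod_{i\le\ell}\ \sup_{|S|\le k_i^\kappa}\Big\|\max_{f\in\A(S)}|Y_{f,i}|\Big\|_{L^4}.
\end{equation}

Let $\re(s')\ge\frac12+1/\LL$ and $\Xi=K+|s'-s_0|\LL$. Up to a factor $1+O(y_1^{-1/2})$, the function $L(s',f,\X)M_f$ has the above form with $Y_{f,i}=e^{P_{f,i}(s')}M_{f,i}$. Form $\varsigma_i$ with the points $s'$ and $s_i$. By \eqref{subg} and Taylor's theorem, $\|e^{P_{f,i}}M_{f,i}-1\|_{L^8}\ll e^{-r_i}$. Hence
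\begin{equation}\label{Y}
\|Y_{f,i}\|_{L^4}\ll e^{C\varsigma_i^2},\qquad\text{and}\qquad\|Y_{f,i}-1\|_{L^4}\ll\varsigma_i+e^{-r_i}\quad\text{if }\varsigma_i\ll1.
\end{equation}
We have $\varsigma_i\ll\Xi/k_i$ and $\sum_i\varsigma_i^2\ll\log\Xi$. So a round with $k_i\ge\Xi^2$ contributes a factor $1+O(k_i^{-1/3})$ to \eqref{prod}, and the other rounds contribute $O(\Xi^C)$ together. Also $\|Y_{f,\infty}\|_\X\ll(\LL/\log y_\ell)^C\ll k_\ell^C$. Therefore
\begin{equation}\label{Ra}
[L(s',f,\X)M_f]_\X\ll(k_\ell\Xi)^C,
\end{equation}
with an exponent independent of $\vartheta$. In the same way $[M_f]_\X\ll\LL^C$.

Now let $\ell=n+1$ and $s'=s$. Then $\varsigma_i\ll1/k_i\le1/K$ for $i\le n$, while $\varsigma_{n+1}=0$ and $\|Y_{f,\infty}-1\|_\X\ll e^{-c\sqrt K}$. Telescoping the product and using \eqref{prod} and \eqref{Y}, we obtain
\begin{equation}\label{Rb}
[L(s,f,\X)M_f-1]_\X\ll K^{-3/4}.
\end{equation}

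Apply Theorem \ref{thm twisted} with $R=A_\mb^*M_f$, with $R'=0$ or $A_\mb^*$, and with $B$ large compared with the exponent in \eqref{Ra}. Square and sum over $\mb$ and $f$. The sum of the $\J(R)^2$ is $O(k_\ell^C)$, and on $\D_3$ the factor in front of $\J(R)$ is $O(e^{-cK})$. Thus
$$[L(s'+it,f)M_f]_T\ll k_\ell^C\quad(s'\in\D_3),\qquad[L(s+it,f)M_f-1]_T\ll K^{-3/4}\quad(\ell=n+1).$$
Averaging the square of the first bound over $\D_3$ gives $[\sup_{s'\in\D_2}|L(s'+it,f)M_f|]_T\ll k_\ell^C$, by subharmonicity.

By \eqref{amp}, any event $\mathcal E$ determined by $t$ and the record up to round $\ell$ satisfies
$$\P(\mathcal E)=\sum_\mb\|\mathbf 1_{\mathcal E}A_\mb\|_T^2\le2\sum_\mb\|\mathbf 1_{\mathcal E}A_\mb^*\|_T^2+O(e^{-r_\ell}).$$
Apply Markov's inequality on the right-hand side, with threshold $k_\ell^{C+1}$ for (a) and $K^{-1/2}$ for (b). Together with \eqref{good} and \eqref{moll}, this proves the lemma in the arithmetic setting.

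In the Gaussian setting use $A_\mb$ in place of $A_\mb^*$ and $e^{-P_{f,i}}$ in place of $M_{f,i}$. The proofs of \eqref{Ra} and \eqref{Rb} are unchanged, and the proof of \eqref{Ra} applies equally to the reciprocal. Subharmonicity and Markov's inequality then apply directly.
\end{proof}

Fix an absolute constant $C_3$, large in terms of $C_1$ and $C_2$.

\begin{lem}\label{discard}
Let $\vartheta$ be small enough and $1\le\ell\le n$. In every setting, with probability $1-O(k_\ell^{-\kappa/4})$, we have $|w_{j,i}|\le k_i^{-C_3}W_i$ for all $i\le\ell$ and $j\in S_i\setminus S_{i+1}$.
\end{lem}

\begin{proof}
By Lemma \ref{TV} we may work in the Gaussian setting. It suffices to bound the probability that the first failure is in round $\ell$, and we may assume $\mathcal G_\ell$. For every $j\le J$ put
$$\xi_j=\log|b_j|+\re\sum_{i\le\ell}\sum_{f\in\A_j}P_{f,i}.$$
For $j\in S_\ell$ this is within $1$ of $\log|w_{j,\ell}|$.

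Suppose that $j$ was discarded in round $i<\ell$. The contribution of the later blocks to $\xi_j$ is independent of the record up to round $i$, and has variance $O(\log k_i)$. Outside an event of probability $O(1/k_i)$, it is at most $C\log k_i$ for all such $j$. Since round $i$ did not fail, \eqref{Wstep} and the choice of $C_3$ then give $\xi_j\le\log W_\ell$.

So we may assume that $\max_j\xi_j\le\log W_\ell+1$. A failure in round $\ell$ now means that more than $k_\ell^{\kappa/2}$ of the $\xi_j$ lie within $\Delta=2C_3\log k_\ell$ of their maximum.

Given $\X$, the $\xi_j$ are independent Gaussians with variances $v_j\in[\frac14\LL_2,\LL_2]$. Let $N_j$ be $\xi_j$ standardized, let $\xi_j^*=\max_{j'\ne j}\xi_{j'}$, and put $\lambda=\sqrt{2\log J}$. Shifting the density of $\xi_j$ by $\Delta$ gives
$$\P(\xi_j\ge\xi_j^*-\Delta,\ N_j\le\lambda)\le\exp\Big(\frac{\lambda\Delta}{\sqrt{v_j}}+\frac{\Delta^2}{2v_j}\Big)\P(\xi_j\ge\xi_j^*).$$
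The probabilities on the right sum to $1$, and $\sum_j\P(N_j>\lambda)\le1$. Both $\log J$ and $\log k_\ell$ are at most $\vartheta\LL_2$, so the exponent is $O(C_3^2\sqrt\vartheta\log k_\ell)$. Choose $\vartheta$ so that it is at most $\frac\kappa4\log k_\ell$. The expected number of $\xi_j$ within $\Delta$ of the maximum is then at most $k_\ell^{\kappa/4}+1$, and Markov's inequality proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm disc}}
The increment $\log(W_\ell/W_{\ell-1})$ is a function of the record up to round $\ell$, and it is $O(\log k_\ell)$. Summing over $\ell$ and using Lemma \ref{TV} proves (i).

On the events of Lemmas \ref{rem}(a) and \ref{discard}, the bound \eqref{Wstep} gives
\begin{equation}\label{dropped}
\sum_{j\in S_i\setminus S_{i+1}}\sup_{\D_2}|b_jL_j|\le k_i^{\kappa+C_2-C_3}W_i\le k_i^{-1}\min\{W_n,W_{n+1}\}.
\end{equation}
Let $1\le\ell\le n$. Use \eqref{dropped} for $i<\ell$ and Lemma \ref{rem}(a) for $S_\ell$. In both the arithmetic and the Gaussian setting we obtain $\sup_{\D_2}|F|\le k_\ell^CW_n$ with probability $1-O(k_\ell^{-c})$. In the Gaussian setting, Lemmas \ref{rem}(a) and \ref{small} also give $|F(s)|\ge k_\ell^{-C}W_n$ with this probability.

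The numbers $\log k_\ell$ run by doubling from $\log K$ to a number $\asymp\LL_2$. This proves (ii) for $V$ up to any fixed multiple of $\LL_2$. For larger $V$ use $\log W_n\ll\LL_2$ together with \eqref{crude}, subharmonicity, Lemma \ref{small} and Markov's inequality. When $n=0$ we have $\log K\asymp\LL_2$, and only the latter case occurs.

For (iii) put $\widetilde F=\sum_{j\in S_{n+1}}w_{j,n+1}$. By \eqref{dropped} and Lemma \ref{rem}(b), in both settings,
$$F(s)=\widetilde F+O(K^{-1/50}W_{n+1})$$
with probability $1-O(K^{-c})$. In the Gaussian setting, Lemmas \ref{small} and \ref{rem}(b) then show that $|\widetilde F|\ge K^{-1/100}W_{n+1}$ with probability $1-O(K^{-c})$. This event depends only on the record, so by Lemma \ref{TV} the same holds in the arithmetic setting. Hence, in both settings, $\log|F(s)/W_n|=\log|\widetilde F/W_n|+O(K^{-1/100})$ with probability $1-O(K^{-c})$. Since $\widetilde F/W_n$ is a function of the record, Lemma \ref{TV} proves (iii). \qed

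\section{Zeros}\label{sec zeros}

For $\re(s)\ge10D$, the first term of $F(s)$ is at least twice the sum of the others in absolute value, because $a\le\sqrt{D/3}$ and $r(n)\le n$. Also $F(s)\ll(DT)^C$ for $\re(s)\ge-1$ and $\im(s)\asymp T$. By the usual application of Jensen's formula \cite[Chapter IX]{Ti}, at these heights $\arg F$ and the integrals of $\big|\log|F|\big|$ over vertical unit segments are $O(D^C\LL)$ in $\frac12\le\re(s)\le10D$, after $F$ is divided by its first term. Hence, for $\frac12\le\sigma\le1$ and $|\tau|\le1$,
\begin{equation}\label{shift}
\M_T(\sigma+i\tau)=\M_T(\sigma)+O(T^{-1/2}),
\end{equation}
and Littlewood's lemma gives
\begin{equation}\label{Lit}
\frac{2\pi}T\int_\sigma^\infty N_Q(w,T)\,dw=\M_T(\sigma)-\log\big(hr(a)a^{-\sigma}\big)+O(T^{-1/2}).
\end{equation}
Put $\Delta(s)=\M_T(s)-\M^\rand(\re s)$.

\begin{pro}\label{pro}
Let $\delta$ be small and $\LL^{4\delta}\le G=o(\LL)$. Then
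$$\int_{1/2}^2\Big|\Delta\Big(\frac12+\frac xG\Big)\Big|\,dx=o(1).$$
\end{pro}

\begin{proof}
We first work at one scale $H$, with the notation of Section \ref{sec disc}. Let $\Lambda=C\log K$ with $C$ large, and let $\phi$ be truncation to $[-\Lambda,\Lambda]$. For $s\in\D_1$, Theorem \ref{thm disc} gives
$$\Delta(s)=\E[u(s)-\phi(u(s))]+O(K^{-c}),\qquad\P(|u(s)|>\Lambda)\ll K^{-c}.$$
By part (ii) of that theorem it follows that
\begin{equation}\label{upper}
\Delta(s)\le CK^{-c}.
\end{equation}

Let $\mathcal B$ be the event that $u(s_0)<-\Lambda$ or $\sup_{\D_2}u>\Lambda$. Then $\P(\mathcal B)\ll K^{-c}$. Outside $\mathcal B$, the Poisson--Jensen formula shows that the mean square of $u$ over $\D_1$ is $O(\Lambda^2)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{wells}
H^2\iint_{\D_1}\big|\Delta(s)-\E[\mathbf 1_{\mathcal B}u(s)]\big|\,d\sigma\,d\tau\ll K^{-c},\qquad s=\sigma+i\tau.
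\end{equation}
We draw two conclusions from \eqref{wells}.

First, $\E[\mathbf 1_{\mathcal B}u]$ has nonnegative Laplacian. Let $\varphi_H\ge0$ be smooth, supported in $|\sigma-s_0|\le\frac1{16H}$, with $\varphi_H^{(i)}\ll H^{i-1}$ for $i\le2$. Let $\chi\ge0$ be a fixed smooth function of integral $1$ supported in $[-\frac1{16},\frac1{16}]$. Integrate $\Delta$ against the Laplacian of $H\varphi_H(\sigma)\chi(H\tau)$. By \eqref{wells} and \eqref{shift},
\begin{equation}\label{almost}
\int\Delta(\sigma)\varphi_H''(\sigma)\,d\sigma\ge-C(H/\LL)^c.
\end{equation}

Second, let $H\asymp H_0:=\LL^{3\delta}$, so that $W=1$. Let $\D^*\supset\D_1$ be the disc with center $10D$ and leftmost point $\frac12+\frac3{4H}$. At its center we have $u\ge-CD^2$. Subharmonicity gives
$$\iint_{\D^*}|u|\ll D^2\Big(D^2+\sup_{\D^*}u^+\Big),$$
and \eqref{crude} shows that the supremum has mean square $O(\LL_2^2)$. By the Cauchy--Schwarz inequality and \eqref{wells}, the mean of $|\Delta|$ over $\D_1$ is $O(H_0^2D^4\LL_2K^{-c})$. Here $K\ge\sqrt\LL$, so this is $o(1)$ if $c_0$ and $\delta$ are small enough. This fixes $c_0$. By \eqref{shift},
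\begin{equation}\label{base}
\int_1^2\Big|\Delta\Big(\frac12+\frac x{H_0}\Big)\Big|\,dx=o(1).
\end{equation}

We now join the scales. Fix a smooth $\rho\ge0$, supported in $[\frac14,4]$, with $\rho\ge1$ on $[\frac12,2]$. Let $\varphi_0(x)$ vanish near $x=0$ and satisfy $\varphi_0''(x)=G\rho(Gx)$. Let $\varphi(\frac12+x)$ be $\varphi_0(x)$ multiplied by a smooth cutoff that falls from $1$ to $0$ on $[1/H_0,2/H_0]$. Then $\varphi\ge0$ and $\varphi^{(i)}(\frac12+x)\ll x^{1-i}$.

A smooth partition of unity writes $\varphi$ as a sum of functions $\varphi_H$, where $H$ runs through a geometric progression with $H_0\ll H\ll G$. Summing \eqref{almost}, we get
$$\int\Delta(\sigma)\varphi''(\sigma)\,d\sigma\ge-C(G/\LL)^c.$$
Now $\varphi''(\frac12+x)-G\rho(Gx)$ is supported in $[1/H_0,2/H_0]$ and is $O(H_0)$ there. So \eqref{base} gives $\int\Delta(\frac12+\frac xG)\rho(x)\,dx\ge-o(1)$. By \eqref{upper}, the positive part of the integrand is uniformly $o(1)$. The proposition follows.
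\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta$ be small in terms of $\epsilon$. By Proposition \ref{pro} there are $x\in[1,1+\delta]$ and $x'\in[1+2\delta,1+3\delta]$ such that $\Delta(\frac12+\frac xG)$ and $\Delta(\frac12+\frac{x'}G)$ are $o(1)$. Since $\log a=o(G)$, formula \eqref{Lit} and Theorem \ref{thm model} give
$$\frac{2\pi}{TG}\int_x^{x'}N_Q\Big(\frac12+\frac wG,T\Big)dw=\big(\Gamma+O_\epsilon(\delta^{1/4})\big)\log\frac{x'}x+o(1).$$
The function $N_Q(\sigma,T)$ is nonincreasing in $\sigma$, so
$$\frac{2\pi}{TG}N_Q\Big(\frac12+\frac1G,T\Big)\ge\Gamma-O_\epsilon(\delta^{1/4})-o(1).$$
Choosing $x\in[1-3\delta,1-2\delta]$ and $x'\in[1-\delta,1]$ gives the matching upper bound. Since $\delta$ may be arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Otherwise there is a sequence of admissible pairs $(Q,T)$ for which the number of these zeros is $\xi T\LL$ with $\xi\to0$. Apply \eqref{formula} with $\epsilon=\frac12$ and $G=\LL\max\{\sqrt\xi,1/\LL_2\}$. It gives $\xi\gg_\theta\max\{\sqrt\xi,1/\LL_2\}$, a contradiction.
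\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $G=\LL/\sqrt{\LL_2}$. By Proposition \ref{pro} and Lemma \ref{free}, there is $\sigma$ with $\sigma-\frac12\asymp1/G$ and
$$\M_T(\sigma)=\Psi(\LL_2)+O(\sqrt\delta\LL_2)=\sqrt{\LL_2\log h}+O(\sqrt\delta\LL_2).$$
Insert this in \eqref{Lit}, and note that $r(a)\le3$. The range $\frac12\le w\le\sigma$ adds only $O(\LL/G)=o(\LL_2)$ to the left-hand side. Finally let $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, \emph{The Fyodorov--Hiary--Keating conjecture. I}, arXiv:2007.00988.

\bibitem{BE} B. von Bahr and C.-G. Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. 36 (1965).

\bibitem{BH} E. Bombieri and D. A. Hejhal, \emph{On the distribution of zeros of linear combinations of Euler products}, Duke Math. J. 80 (1995).

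\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series I, II}, J. London Math. Soc. 11 (1936).

\bibitem{DES} B. Derrida, M. R. Evans and E. R. Speer, \emph{Mean field theory of directed polymers with random complex weights}, Comm. Math. Phys. 156 (1993).

\bibitem{FHK} Y. V. Fyodorov, G. A. Hiary and J. P. Keating, \emph{Freezing transition, characteristic polynomials of random matrices, and the Riemann zeta-function}, arXiv:1202.4713.

\bibitem{GL} S. Gonek and Y. Lee, \emph{Zero-density estimates for Epstein zeta functions}, Q. J. Math. 68 (2017).

\bibitem{Ha1} G. Harcos, \emph{An additive problem in the Fourier coefficients of cusp forms}, Math. Ann. 326 (2003); arXiv:math/0101096.

\bibitem{Ha2} G. Harcos, \emph{New bounds for automorphic $L$-functions}, Ph.D. thesis, arXiv:math/0305299.

\bibitem{Hp} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

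\bibitem{HRS} W. Heap, M. Radziwi\l\l\ and K. Soundararajan, \emph{Sharp upper bounds for fractional moments of the Riemann zeta function}, Q. J. Math. 70 (2019).

\bibitem{He} D. A. Hejhal, \emph{On a result of Selberg concerning zeros of linear combinations of $L$-functions}, Int. Math. Res. Not. (2000).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KK} Z. Kabluchko and A. Klimovsky, \emph{Complex random energy model: zeros and fluctuations}, arXiv:1201.5098.

\bibitem{La} Y. Lamzouri, \emph{Zeros of the Epstein zeta function to the right of the critical line}, arXiv:1907.06387.

\bibitem{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear combinations of $L$-functions near the critical line}, arXiv:2010.10490.

\bibitem{Le1} Y. Lee, \emph{On the zeros of Epstein zeta functions}, Forum Math. 26 (2014).

\bibitem{Le2} Y. Lee, \emph{On the zeros of Epstein zeta functions near the critical line}, arXiv:1811.01613.

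\bibitem{Le3} Y. Lee, \emph{Discrepancy bounds for the distribution of $L$-functions near the critical line}, arXiv preprint, April 2023.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974).

\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).

\bibitem{Re} I. S. Rezvyakova, \emph{The Epstein zeta-function contains a positive proportion of non-trivial zeros on the critical line}, arXiv:2411.18492.

\bibitem{St} H. M. Stark, \emph{On the zeros of Epstein's zeta function}, Mathematika 14 (1967).

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford, 1986.

\bibitem{Ul} D. C. Ullrich, \emph{Khinchin's inequality and the zeroes of Bloch functions}, Duke Math. J. 57 (1988).

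\end{thebibliography}

\end{document}
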